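\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}

\def\O{\mathcal{O}}
\def\P{\mathcal{P}}
\def\G{\mathcal{G}}
\def\L{\mathcal{L}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\m{\mathfrak{m}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\Qb{\overline{\mathbb{Q}}}
\def\KT{\mathrm{K}}
\def\Prim{\mathrm{Prim}}
\def\Det{\mathrm{Det}}
\def\Ex{{\textstyle\bigwedge}}

\title{Rigidity of simple subquotients of Bost-Connes $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A number field is known to be determined by its Bost-Connes $C^*$-algebra.
We show that, unless it is totally real, it is already determined by almost every simple subquotient of this algebra, and even by the K-theory of that one subquotient as an abstract abelian group.
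The proof extracts $p$-adic logarithms from K-theory and is unconditional.
If Leopoldt's conjecture is true, the restriction on the field cannot be removed.
\end{abstract}

\maketitle

\section{Introduction}
Every number field $K$ has a {\it Bost-Connes $C^*$-algebra} $A_K$, built from its class field theory \cite{BC,HP,LLN}.
Takeishi \cite{T1,T2} proposed to recover the arithmetic of $K$ from the ideals of $A_K$ and from the K-theory of the subquotients attached to primes.
Kubota and Takeishi \cite{KT} carried this through: combined with \cite{CdSLMS,CLMS}, their theorem says that $A_K\cong A_L$ forces $K\cong L$.
The invariant they use is large. It consists of an ordered K-group for every finite set of primes, together with the indexing by primes and all boundary maps between these groups.

In this paper, we ask what one simple subquotient remembers when everything else is thrown away.
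Up to stable isomorphism, the simple subquotients of $A_K$ are the algebras
\[
S_{K,F}=C(G_{K,F})\rtimes \Gamma_{K,F}
\]
(Proposition \ref{subq}). Here $F$ is a finite set of primes, $G_{K,F}$ is the Galois group of the maximal abelian extension unramified at the finite primes outside $F$, and $\Gamma_{K,F}$ is the subgroup generated by Frobenius elements.
We regard $\KT_*=\KT_0\oplus\KT_1$ as a bare abelian group, with no order, trace or grading.
We call $F$ {\it rigid} if the following holds: whenever $L$ is a number field and $B$ is a simple subquotient of $A_L$ with $\KT_*(B)\cong \KT_*(S_{K,F})$, the field $L$ is isomorphic to $K$.

\begin{thm}\label{main1}
Let $K$ be a number field which is not totally real.
Among all sets of primes of $K$ lying above rational primes $\le N$, the proportion of rigid ones tends to $1$ as $N\to\infty$.
Moreover, every finite set of primes is contained in a rigid one.
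\end{thm}

\begin{cor}\label{cor}
Let $K,L$ be number fields, with $K$ not totally real.
If some nonzero ideal of $A_K$ is stably isomorphic to a subquotient of $A_L$, then $K\cong L$.
\end{cor}

So for these fields none of the gluing data of \cite{KT} is needed, and we do not use \cite{CdSLMS,CLMS} either.
Totally real fields are not covered. For them the simple subquotients are governed by Leopoldt's conjecture:

\begin{thm}\label{real}
\begin{enumerate}
\item Let $K$ be totally real, let $p\nmid[K:\Q]$, and let $F$ be the set of all primes above $p$. Leopoldt's conjecture holds for $K$ and $p$ if and only if
\[
\KT_*(S_{K,F})\otimes\Z_{(p)}\cong \KT_*(S_{\Q,\{p\}})\otimes\Z_{(p)}.
\]
\item There are non-isomorphic totally real fields $K,L$ with the following property. If Leopoldt's conjecture holds for $K$ and $L$ at all primes, then $A_K$ and $A_L$ have the same simple subquotients up to stable isomorphism.
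\end{enumerate}
\end{thm}

Our method is as follows. The $p$-adically divisible part of $\KT_*(S_{K,F})$ is cut out by $p$-adic regulators.
When $G_{K,F}$ has $\Z_p$-rank one, these are linear forms in $p$-adic logarithms, and transcendence theory lets us read valuations off their values.
There are two difficulties. The coefficients of the forms are dictated by the global units, over which we have little control. Also, every form for $K$ reappears, through the norm, for each extension of $K$.
We overcome the first by using several primes $p$, and the second by showing that an isomorphism of K-groups respects the supports of divisors (Proposition \ref{local}).

Earlier rigidity theorems for related algebras, such as those of Li \cite{Li} and of Bruce and Takeishi \cite{BT}, use the ideal structure and infinitely many primes, while the simple ring $C^*$-algebras do not depend on the field at all \cite{LL}.
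Torsion-free abelian groups were used to reconstruct profinite actions in \cite{GPS} and \cite[Section 3]{KT}, there with additional structure.
Our transcendence input is the theorem of Waldschmidt and Masser, in the form that Emsalem \cite{E} applied to Artin maps of $\Z_p$-extensions.

Theorem \ref{main1} is deduced from Theorem \ref{main2}, which gives a sufficient condition for rigidity.
Section \ref{defn} contains the definitions, Section \ref{pf} the proof, and Section \ref{tr} treats totally real fields.

\section{Definitions of the algebras}\label{defn}
For a number field $K$, let $\P_K$ be the set of finite primes, $J_K$ the group of fractional ideals, and $[\cdot]_K$ the reciprocity map. Put
\[
X_K=\mathbb{A}_{K,f}\times_{\hat{\O}_K^*}G_K^{\mathrm{ab}},\qquad \tilde A_K=C_0(X_K)\rtimes J_K,
\]
where the ideal generated by a finite id\`ele $a$ acts by $[\rho,\alpha]\mapsto[\rho a,[a]_K^{-1}\alpha]$.
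The algebra $A_K$ is the full corner of $\tilde A_K$ defined by the compact open set $\hat{\O}_K\times_{\hat{\O}_K^*}G_K^{\mathrm{ab}}$.
A {\it subquotient} of a $C^*$-algebra is a quotient of a closed ideal.

Let $F\subset\P_K$ be finite. Let $J_K^F$ be the group of ideals prime to $F$, and let $K^F$ be the group of totally positive elements of $K^*$ which are units at all primes in $F$. Put
\[
\O_F^*=\prod_{\p\in F}\O_\p^*,\qquad G_{K,F}=G_K^{\mathrm{ab}}\Big/\Big[\prod_{\p\notin F}\O_\p^*\Big]_K .
\]
The Artin map $J_K^F\to G_{K,F}$ has a dense image $\Gamma_{K,F}$.
By class field theory (see \cite[Section 2.2]{KT}), the reciprocity map $\theta:\O_F^*\to G_{K,F}$ has open image, its kernel is the closure of the group of totally positive units, and $\Gamma_{K,F}\cap\theta(\O_F^*)=\theta(K^F)$.

\begin{dfn}
Let $S_{K,F}=C(G_{K,F})\rtimes\Gamma_{K,F}$, where the action is by translation.
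\end{dfn}

The action is free and minimal, so $S_{K,F}$ is simple. For an open subgroup $G$ of $\theta(\O_F^*)$, the projection $1_G$ is therefore full, and
\begin{equation}\label{corner}
1_GS_{K,F}1_G=C(G)\rtimes\Gamma,\qquad \Gamma=G\cap\theta(K^F).
\end{equation}

\section{Proof of the Main Theorem}\label{pf}

\subsection{Arithmetic preparations}
Let $\G=\mathrm{Gal}(\Qb/\Q)$. For each rational prime $p$, fix an embedding $\Qb\subset\Qb_p$. It gives a valuation $v_p$ of $\Qb$ with $v_p(p)=1$ and a decomposition group $\G_p$.
The {\it valuations above $p$} are the $v_p\circ g^{-1}$ with $g\in\G$. Let
\[
\L_p=\{\log_p\alpha\ |\ \alpha\in\Qb^*,\ v_p(\alpha)=0\}.
\]
This is a $\Q$-vector space, and $\log_p\alpha$ determines $\alpha$ up to a root of unity. Hence every valuation $v$ defines a linear function $\log_p\alpha\mapsto v(\alpha)$ on $\L_p$.

\begin{thm}[Waldschmidt--Masser \cite{W}]\label{WM}
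Let $M$ be an $m\times n$ matrix with entries in $\L_p$ and of rank less than $mn/(m+n)$.
Then there are $P\in GL_m(\Q)$ and $Q\in GL_n(\Q)$ such that $PMQ$ has a zero submatrix of size $m'\times n'$ with $m'/m+n'/n>1$.
\end{thm}

An exposition of this $p$-adic version is in \cite{D}. We only use the following consequence (cf.~\cite{E}).

\begin{lem}\label{kernel}
Let $C\subset\Qb_p$ be a $\Q$-subspace of finite dimension $m$. The kernel of the multiplication map $C\otimes_\Q\L_p\to\Qb_p$ has dimension at most $m(m-1)$.
\end{lem}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Suppose that the kernel contains $n=m(m-1)+1$ independent elements.
Their coordinates in a basis of $C$ form an $m\times n$ matrix of rank at most $m-1<mn/(m+n)$.
By Theorem \ref{WM}, the kernel contains $n'$ independent elements of $C'\otimes\L_p$, where $\dim C'=m-m'<m$ and $n'>n(m-m')/m\ge(m-1)(m-m')$.
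This contradicts the induction hypothesis for $C'$.
\end{proof}

A basis of this kernel involves only finitely many algebraic numbers. So there is a finite set $\Sigma(C)$ of rational primes, which we fix, such that for every valuation $v$ above a prime outside $\Sigma(C)$,
\begin{equation}\label{residue}
t_j\in C,\quad \sum_j t_j\log_p\alpha_j=0\quad\Longrightarrow\quad\sum_j t_jv(\alpha_j)=0 .
\end{equation}
Write $C\L_p$ for the image of the multiplication map. For such $v$ we obtain a $\Q$-linear map
\[
\partial_v:C\L_p\to C,\qquad \sum_j t_j\log_p\alpha_j\mapsto\sum_j t_jv(\alpha_j).
\]

Let $\Omega_K$ be the set of embeddings $K\to\Qb$. We say that $\sigma\in\Omega_K$ {\it induces} the prime $\p$ above $p$ if $v_p\circ\sigma$ is the valuation at $\p$, up to normalization.
The embeddings inducing $\p$ form a $\G_p$-orbit $\Omega_\p$. Thus $p$ splits completely in $K$ if and only if $\G_p$ acts trivially on $\Omega_K$.

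A {\it $p$-adic weight} for $(K,F)$ is a function $c:\Omega_K\to\Qb_p$ which vanishes on $\Omega_\p$ for all $\p\notin F$ above $p$. It defines a homomorphism
\[
\lambda_c:K^F\to\Qb_p,\qquad\lambda_c(\alpha)=\sum_{\sigma}c(\sigma)\log_p\sigma(\alpha).
\]
Let $C(c)$ be the $\Q$-span of the values of $c$.

\begin{lem}\label{values}
Let $c$ be a nonzero $p$-adic weight for $(K,F)$.
\begin{enumerate}
\item The group $\lambda_c(K^F)$ is free abelian of infinite rank.
\item If $\lambda_c(K^F)\subset C\L_p$ for a finite-dimensional $C$, then $C(c)\subset C$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $C_1$ be any finite-dimensional space containing $C(c)$. Let $\ell\notin\Sigma(C_1)$ split completely in $K$ and lie below no prime of $F$.
Given $\sigma$, weak approximation provides $\alpha\in K^F$ with $v_\ell(\sigma\alpha)=1$ and $v_\ell(\sigma'\alpha)=0$ for $\sigma'\neq\sigma$. Then
\begin{equation}\label{probe}
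\partial_{v_\ell}\lambda_c(\alpha)=c(\sigma).
\end{equation}
Taking $C_1=C+C(c)$ gives (2). There are infinitely many such $\ell$, whereas $\partial_{v_\ell}$ vanishes on a given finite-dimensional subspace of $C_1\L_p$ for almost all $\ell$. So the rank is infinite.

Let $\tilde K$ be the Galois closure of $K$. Since $\tilde K^*$ is free modulo torsion, the tensors $\sum_\sigma c(\sigma)\otimes\log_p\sigma(\alpha)$ form a free abelian subgroup of $C(c)\otimes\L_p$.
By Lemma \ref{kernel}, $\lambda_c(K^F)$ is a torsion-free quotient of this group by a subgroup of finite rank. Hence it is free.
\end{proof}

Let $Z_p(K,F)$ be the $\Qb_p$-vector space of weights $c$ for which $\lambda_c$ kills the totally positive units, and let $d_p(K,F)$ be its dimension.
We write $Z_p(K)$ for this space when $F$ contains all primes above $p$.
The $\lambda_c$ with $c\in Z_p(K,F)$ give exactly the continuous homomorphisms $\theta(\O_F^*)\to\Qb_p$. Therefore $G_{K,F}$ has an open subgroup isomorphic to $\prod_p\Z_p^{d_p(K,F)}$.

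\begin{rmk}
If $K$ has infinitely many units and $K_\p=\Q_p$, then $d_p(K,\{\p\})=0$ and $S_{K,\{\p\}}$ is a matrix algebra. So one has to use several primes in general.
(The index formula in Lemma 3.2 of the first arXiv version of \cite{T2} does not take the units into account. We do not use it.)
\end{rmk}

\begin{lem}\label{relative}
Suppose that $K$ is not totally real and $k\subsetneq K$. For every $p$, there is a nonzero $c\in Z_p(K)$ whose sum over each fiber of $\Omega_K\to\Omega_k$ is zero.
\end{lem}
\begin{proof}
The functions with zero fiber sums form a space of dimension $[K:\Q]-[k:\Q]$, and they kill the units of $k$.
To kill the units of $K$, we impose $\mathrm{rank}\,\O_K^*-\mathrm{rank}\,\O_k^*$ linear conditions. By Dirichlet's theorem, the solution space has dimension at least $r_2(K)-r_2(k)$, where $r_2$ counts complex places.
This is positive, since $r_2(K)>0$ and $r_2(K)\ge 2r_2(k)$.
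\end{proof}

For a weight $c$, let $U(c)\subset\Q^{\Omega_K}$ be the span of the functions $\sigma\mapsto f(c(g\sigma))$, where $g\in\G$ and $f:\Qb_p\to\Q$ is $\Q$-linear.
It is the smallest $\G$-stable subspace $U$ with $c\in U\otimes\Qb_p$.
Recall that a space of functions on a finite set is spanned by its nonzero elements of minimal support, and that such an element is determined by its support up to a scalar.

\begin{dfn}\label{pattern}
A {\it test pattern} for $K$ consists of distinct rational primes $p_1,\dots,p_s,q_1,q_2$ which split completely in $K$, nonzero elements $c_i\in Z_{p_i}(K)$ of minimal support, and a prime $\q$ above $q_1$, such that
\begin{enumerate}
\item[(a)] $Z_{q_2}(K)\subset U\otimes\Qb_{q_2}$, where $U=U(c_1)+\dots+U(c_s)$;
\item[(b)] $q_1,q_2\notin\Sigma(C(c_i))$ for all $i$.
\end{enumerate}
A finite set $F\subset\P_K$ {\it fits} the pattern if its primes above $p_i$ are exactly those induced by the support of $c_i$, its primes above $q_1$ are all those except $\q$, and it contains all primes above $q_2$.
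\end{dfn}

Nothing is required of $F$ above other rational primes. If $F$ fits, then $Z_{p_i}(K,F)=\Qb_{p_i}c_i$.

\begin{prop}\label{exist}
\begin{enumerate}
\item For every $N$, there is a test pattern with $s\le[K:\Q]$ all of whose rational primes exceed $N$.
\item If $K$ is not totally real, the space $U$ of any test pattern separates the points of $\Omega_K$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $U_N$ be the sum of the $U(c)$ over all $c\in Z_p(K)$ and all completely split $p>N$. It suffices to sum over $c$ of minimal support.
The spaces $U_N$ decrease with $N$, so they equal a fixed space $U$ for large $N$, and we may assume that $N$ is this large.
We can then choose $N<p_1<p_2<\cdots$ and $c_i\in Z_{p_i}(K)$ of minimal support so that $U(c_1)+\dots+U(c_i)$ increases strictly until it reaches $U$. This takes $s\le\dim U\le[K:\Q]$ steps.
Any sufficiently large completely split primes $q_1\ne q_2$ satisfy (a) and (b).

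(2) Taking the same values under all $u\in U$ is a $\G$-invariant equivalence relation on $\Omega_K$. Its classes are therefore the fibers of $\Omega_K\to\Omega_k$ for a subfield $k$.
By (a), every element of $Z_{q_2}(K)$ is constant on these fibers. Lemma \ref{relative} then forces $k=K$.
\end{proof}

\subsection{Primitive ideals and simple subquotients}
Give $2^{\P_K}$ the topology with basic open sets $\{S\ |\ S\cap F_0=\emptyset\}$, $F_0$ finite.
By \cite[Section 3.3]{T1}, there is a continuous surjection $Q:2^{\P_K}\times\hat J_K\to\Prim\,\tilde A_K$ such that $Q(S,\gamma)$ determines $S$.
By \cite[Section 2.3]{KT}, for finite $F$ the set $Q(\{F^c\}\times\hat J_K)$ is the primitive ideal space of a subquotient which is Morita equivalent to $C(G_{K,F})\rtimes J_K^F$.

\begin{prop}\label{subq}
Every simple subquotient of $A_K$ is stably isomorphic to some $S_{K,F}$, and every $S_{K,F}$ occurs.
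For each nonzero ideal $I$ of $A_K$, there is a finite set $F_0$ such that $I$ has a subquotient stably isomorphic to $S_{K,F}$ for every finite $F\supset F_0$.
\end{prop}
\begin{proof}
We may work with $\tilde A_K$. A simple subquotient corresponds to a locally closed point $P=Q(S,\gamma)$.
If $S^c$ were infinite, the points $Q(S\cup\{\p\},\gamma)$ with $\p\notin S$ would lie in $\overline{\{P\}}\setminus\{P\}$ and converge to $P$. So $F=S^c$ is finite.

The kernel $\Delta$ of $J_K^F\to G_{K,F}$ is central in $C(G_{K,F})\rtimes J_K^F$, so an irreducible representation restricts to a character on $\Delta$.
Extend this character to $J_K^F$. After twisting by the dual action of its inverse, the representation factors through the simple algebra $S_{K,F}$.
Hence every primitive quotient of $C(G_{K,F})\rtimes J_K^F$ is isomorphic to $S_{K,F}$. This proves the first assertion.

A nonzero ideal corresponds to a nonempty open subset of $\Prim\,\tilde A_K$. By continuity of $Q$, for some $F_0$ and $\gamma$ this subset contains $Q(F^c,\gamma)$ for all $F\supset F_0$. This proves the second assertion.
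\end{proof}

\subsection{K-groups of profinite actions}
Fix $(K,F)$ and an open subgroup $G\cong\prod_p\Z_p^{d_p(K,F)}$ of $\theta(\O_F^*)$. Let $\Gamma$ be as in \eqref{corner} and put $V=\Gamma\otimes\Q=\theta(K^F)\otimes\Q$.
Every element of $V$ is a rational multiple of the class of an element of $K^F$, and each $\lambda_c$ with $c\in Z_p(K,F)$ is a $\Q$-linear function on $V$.
The group $\Gamma$ embeds into a finite product of groups $\lambda_c(K^F)$, so it is free by Lemma \ref{values}.

Choose a basis $e_1,\dots,e_d$ of $Z_p(K,F)$, and put $\lambda^{(p)}=(\lambda_{e_1},\dots,\lambda_{e_d}):V\to\Qb_p^d$. The image spans $\Qb_p^d$, since $c\mapsto\lambda_c$ is injective.
Let $\Ex V$ be the exterior algebra of $V$ over $\Q$. Let $D_p$ be the product of the contractions with $\lambda_{e_1},\dots,\lambda_{e_d}$, acting on $\Ex V\otimes\Qb_p$. A change of basis multiplies $D_p$ by a nonzero scalar.

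\begin{prop}\label{Kgroup}
Put $\Gamma_m=\Gamma\cap mG$ and $h_m=[G:mG]$ for $m\ge1$, writing $G$ additively. Then
\[
\KT_*(S_{K,F})\cong M:=\bigcup_m h_m^{-1}\Ex\Gamma_m\subset\Ex V .
\]
The largest divisible subgroup of $M\otimes\Z_p$ is $\ker D_p\cap(\Ex V\otimes\Q_p)$, and it spans $\ker D_p$.
\end{prop}
\begin{proof}
(For the formula, compare \cite[Section 3]{KT}.) The algebra $C(G)\rtimes\Gamma$ is the inductive limit of $B_m=C(G/mG)\rtimes\Gamma$.
The map $j_m:C^*(\Gamma_m)\to B_m$, $u_\gamma\mapsto1_{mG}u_\gamma$, is an isomorphism onto a full corner, so $\KT_*(B_m)\cong\KT_*(C^*(\Gamma_m))=\Ex\Gamma_m$.
The restriction of the inclusion $i_m:C^*(\Gamma)\to B_m$ to $C^*(\Gamma_m)$ is the orthogonal sum of $h_m$ unitary conjugates of $j_m$. Hence $i_{m*}=h_mj_{m*}$ on $\Ex\Gamma_m$.
So $i_{m*}$ is rationally bijective, and its inverse identifies $\KT_*(B_m)$ with $h_m^{-1}\Ex\Gamma_m$. These identifications are compatible with the connecting maps, which proves the formula.

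By density, $\Gamma\otimes\Z_p$ surjects onto the factor $\Z_p^d$ of $G$. Write $\Gamma\otimes\Z_p=R\oplus R'$, where $R$ is the kernel. Both summands are free $\Z_p$-modules.
If $p^a$ exactly divides $m$, then $\Gamma_m\otimes\Z_p=R\oplus p^aR'$ and $h_m\in p^{ad}\Z_p^*$. Therefore
\[
M\otimes\Z_p=\bigoplus_{j<d}\big(\Ex R\otimes\Ex^jR'\big)[1/p]\ \oplus\ \big(\Ex R\otimes\Ex^dR'\big).
\]
The first part is a $\Q_p$-vector space spanning $\ker D_p$, and the second part is a free $\Z_p$-module.
\end{proof}

\subsection{Comparison of two K-groups}
Let $(L,F')$ be a second pair, and denote its objects by $V',D_p'$ and so on.
We call a $\Q$-linear bijection $\Phi:\Ex V\to\Ex V'$ {\it $p$-admissible} if its $\Qb_p$-linear extension maps $\ker D_p$ onto $\ker D_p'$.
By Proposition \ref{Kgroup}, an isomorphism $M\otimes\Z_{(p)}\cong M'\otimes\Z_{(p)}$ gives a $p$-admissible map. An isomorphism $M\cong M'$ gives a map which is $p$-admissible for all $p$.
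Throughout this subsection, $\Phi$ is $p$-admissible.

For a subspace $V_0\subset V$, let $\Det_p(V_0)=D_p(\Ex^dV_0)\subset\Qb_p$. It is the $\Q$-span of the determinants of $d$-tuples of vectors in $\lambda^{(p)}(V_0)$.

\begin{lem}\label{det}
If $\Phi(\Ex V_0)\subset\Ex V_0'$ for subspaces $V_0\subset V$ and $V_0'\subset V'$, then $t\,\Det_p(V_0)\subset\Det_p(V_0')$ for some $t\in\Qb_p^*$.
\end{lem}
\begin{proof}
We may assume that $D_px_0\ne0$ for some $x_0\in\Ex^dV_0$. For $x\in\Ex^dV_0$, the element $x-(D_px/D_px_0)x_0$ lies in $\ker D_p$. Hence
\[
D_p'\Phi x=D_px\cdot z,\qquad z=(D_px_0)^{-1}D_p'\Phi x_0\ne0 .
\]
In a monomial basis of $\Ex V_0'$, all coefficients of $D_p'\Phi x$ lie in $\Det_p(V_0')$. Take for $t$ a nonzero coefficient of $z$.
\end{proof}

\begin{prop}\label{rankone}
Suppose that $Z_p(K,F)=\Qb_pc$ with $c\ne0$, and put $C=C(c)$. Then $d_p(L,F')=1$, and $Z_p(L,F')$ has a generator $c'$ with values in $C$ such that $\lambda_{c'}(V')=\lambda_c(V)$.
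\end{prop}
\begin{proof}
Put $d'=d_p(L,F')$. Since $1\in\ker D_p$, we have $\ker D_p'\neq0$, so $d'\ge1$. By Lemma \ref{det} for $\Phi^{-1}$, there is $t'\ne0$ with
\[
t'\,\Det_p(V')\subset\lambda_c(V)\subset C\L_p .
\]

Suppose that $d'\ge2$. Fix $\gamma_3,\dots,\gamma_{d'}\in V'$ with linearly independent images in $\Qb_p^{d'}$. There are linearly independent $a,b\in Z_p(L,F')$ such that
\[
t'D_p'(\beta\wedge\gamma\wedge\gamma_3\wedge\dots\wedge\gamma_{d'})=\lambda_a(\beta)\lambda_b(\gamma)-\lambda_b(\beta)\lambda_a(\gamma)
\]
for all $\beta,\gamma\in V'$. For fixed $\gamma$, the right side is $\lambda_e(\beta)$ with $e=\lambda_b(\gamma)a-\lambda_a(\gamma)b$.
By Lemma \ref{values} (2), $e$ lies in the finite-dimensional $\Q$-space $C^{\Omega_L}$. As $a$ and $b$ are independent, $\lambda_a(V')$ is then finite-dimensional. This contradicts Lemma \ref{values} (1). Thus $d'=1$.

We can now choose a generator $c'$ with $\lambda_{c'}(V')\subset\lambda_c(V)$. It has values in $C$ by Lemma \ref{values} (2).
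Lemma \ref{det} for $\Phi$ gives $t\neq0$ with $t\lambda_c(V)\subset\lambda_{c'}(V')\subset\lambda_c(V)$.
Applying Lemma \ref{values} (2) to $tc$, we get $tC\subset C$. So $t$ is algebraic and $t^{-1}\in\Q[t]$. Hence $t\lambda_c(V)=\lambda_c(V)$, and both inclusions are equalities.
\end{proof}

For the rest of this subsection, let $c,c',C$ be as in Proposition \ref{rankone}. It is important that $C$, and hence $\Sigma(C)$, does not depend on $L$.
For $\sigma\in\Omega_K$, define a nonzero function $c^\sigma:\G\to C$ by $c^\sigma(g)=c(g\sigma)$. Define $c'^\tau$ for $\tau\in\Omega_L$ in the same way.

\begin{lem}\label{spans}
Let $q\notin\Sigma(C)$ split completely in $K$. Then
\[
\mathrm{span}_\Q\{c^\sigma\ |\ \sigma\in\Omega_\p,\ \p\,|\,q,\ \p\notin F\}
=\mathrm{span}_\Q\{c'^\tau\ |\ \tau\in\Omega_{\p'},\ \p'\,|\,q,\ \p'\notin F'\}.
\]
\end{lem}
\begin{proof}
For $\ell\notin\Sigma(C)$ and $z\in C\L_p$, let $R_\ell(z)$ be the function $g\mapsto\partial_{v_\ell\circ g^{-1}}z$ on $\G$. Then
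\[
R_\ell(\lambda_c(\alpha))=\sum_\sigma v_\ell(\sigma\alpha)\,c^\sigma .
\]
By weak approximation, $R_\ell(\lambda_c(V))$ is spanned by the sums $\sum_{\sigma\in\Omega_\p}c^\sigma$, where $\p\,|\,\ell$ and $\p\notin F$. The same description holds for $R_\ell(\lambda_{c'}(V'))$, which is the same space.

First let $\ell$ split completely in both fields and lie below no prime of $F$ or $F'$. We find that the functions $c^\sigma$ and the functions $c'^\tau$ span the same space.
Right translation by $h\in\G$ sends $c^\sigma$ to $c^{h\sigma}$ and $c'^\tau$ to $c'^{h\tau}$. So $\G_q$ acts trivially on this space, and $c'^\tau$ is independent of $\tau\in\Omega_{\p'}$ for each $\p'\,|\,q$. Now take $\ell=q$.
\end{proof}

Let $C^2$ be the $\Q$-span of the products of two elements of $C$. For a valuation $w$ above a prime outside $\Sigma(C)\cup\Sigma(C^2)$, put
\[
V_w=\ker(\partial_w\circ\lambda_c)\subset V,\qquad V'_w=\ker(\partial_w\circ\lambda_{c'})\subset V'.
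\]
We shall use the following elementary description of supports. For a linear function $f:\Ex V'\to\Q$, define $\beta_f:\Ex V'\to V'$ by
\[
\beta_f(\gamma_1\wedge\dots\wedge\gamma_k)=\sum_i(-1)^{i-1}f(\gamma_1\wedge\dots\wedge\widehat{\gamma_i}\wedge\dots\wedge\gamma_k)\,\gamma_i .
\]
An element $y$ lies in $\Ex V_0'$ if and only if $\beta_f(y)\in V_0'$ for all $f$; this is clear in a basis adapted to $V_0'$. In particular, $V_0'\mapsto\Ex V_0'$ preserves intersections.

\begin{prop}\label{local}
For $w$ as above, $\Phi(\Ex V_w)=\Ex V'_w$.
\end{prop}
\begin{proof}
By symmetry, it is enough to prove one inclusion. Write $\lambda,\lambda'$ for $\lambda_c,\lambda_{c'}$, and $D,D'$ for the contractions with them.
Since $D^2=0$, admissibility gives $D'\Phi D=0$.

Let $x\in\Ex V_w$ and write $Dx=\sum_j\lambda(\gamma_j)x_j$ with $\gamma_j\in V_w$ and $x_j\in\Ex V$. For $\gamma\in V$ we have $D(\gamma\wedge x)=\lambda(\gamma)x-\gamma\wedge Dx$, so
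\[
\lambda(\gamma)D'\Phi x=\sum_j\lambda(\gamma_j)D'\Phi(\gamma\wedge x_j).
\]
Fix $f$ and put $\beta=\beta_f(\Phi x)$ and $\beta_j(\gamma)=\beta_f(\Phi(\gamma\wedge x_j))$. Applying $f$, we obtain
\begin{equation}\label{quad}
\lambda'(\beta)\lambda(\gamma)=\sum_j\lambda(\gamma_j)\lambda'(\beta_j(\gamma)).
\end{equation}

Expand $\lambda(\gamma)$ and $\lambda'(\beta_j(\gamma))$ in logarithms. Then \eqref{quad} becomes a linear relation with coefficients in the finite-dimensional space $C_1=\lambda'(\beta)C+\sum_j\lambda(\gamma_j)C$, which does not depend on $\gamma$.
By \eqref{probe}, we can choose $\gamma$ and a valuation $v$ above a prime outside $\Sigma(C)\cup\Sigma(C_1)$ such that $t=\partial_v\lambda(\gamma)\ne0$. Then \eqref{residue} gives
\[
t\,\lambda'(\beta)=\sum_jt_j\lambda(\gamma_j),\qquad t_j=\partial_v\lambda'(\beta_j(\gamma))\in C .
\]
Now expand $\lambda'(\beta)$ and $\lambda(\gamma_j)$. This is a linear relation with coefficients in $C^2$, so \eqref{residue} applies at $w$ and gives
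\[
t\,\partial_w\lambda'(\beta)=\sum_jt_j\,\partial_w\lambda(\gamma_j)=0 .
\]
Thus $\beta_f(\Phi x)\in V'_w$ for all $f$, that is, $\Phi x\in\Ex V'_w$.
\end{proof}

\subsection{Conclusions}

\begin{thm}\label{main2}
Let $K$ be a number field which is not totally real. Every finite set $F$ which fits a test pattern is rigid.
\end{thm}
\begin{proof}
We use the notation of Definition \ref{pattern}. By Proposition \ref{subq}, we may assume that $\KT_*(S_{K,F})\cong\KT_*(S_{L,F'})$. This gives a map $\Phi$ which is admissible at every prime.
Put $C_i=C(c_i)$, and let $c_i'$ be the generator of $Z_{p_i}(L,F')$ given by Proposition \ref{rankone}.

{\it Step 1: $K$ embeds into $L$.}
Let $x\in\Omega_K$ induce $\q$. For $q=q_1$, the left side in Lemma \ref{spans} is $\Q c_i^x\neq0$. Hence some $y\in\Omega_L$ induces a prime above $q_1$ outside $F'$.
Fix one such $y$. For every $i$, there is then $a_i\in\Q^*$ with
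\begin{equation}\label{match}
c_i'(gy)=a_ic_i(gx)\qquad(g\in\G).
\end{equation}
If $h\in\G$ fixes $y$, then $c_i(ghx)=c_i(gx)$ for all $g$ and $i$. So $u(hx)=u(x)$ for all $u\in U$, and $hx=x$ by Proposition \ref{exist} (2).
Thus $x(K)\subset y(L)$. We regard $K$ as a subfield of $L$ via $y^{-1}x$. Then \eqref{match} reads
\begin{equation}\label{norm}
c_i'(\tau)=a_ic_i(\tau|_K)\qquad(\tau\in\Omega_L).
\end{equation}
For $q=q_2$, the left side in Lemma \ref{spans} is zero. Hence $F'$ contains all primes above $q_2$.

{\it Step 2: a finiteness property.}
Let $T$ be a finite set of rational primes containing all $\Sigma(C_i)\cup\Sigma(C_i^2)$.
Let $V_T$ be the intersection of the kernels of $\partial_w\circ\lambda_{c_i}$, over all $i$ and all $w$ not above $T$. Define $V'_T$ likewise.
By Proposition \ref{local}, $\Phi(\Ex V_T)=\Ex V'_T$.

Suppose that the class of $\alpha\in K^F$ lies in $V_T$. Then $\sum_\sigma c_i(\sigma)w(\sigma\alpha)=0$ for all $i$ and all $w$ not above $T$.
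The numbers $w(\sigma\alpha)$ are rational and the set of these $w$ is $\G$-stable, so $\sum_\sigma u(\sigma)w(\sigma\alpha)=0$ for all $u\in U$.
For integer-valued $u\in U$, the number $\alpha^u=\prod_\sigma\sigma(\alpha)^{u(\sigma)}$ therefore lies in the finitely generated group of $T$-units of the Galois closure of $K$.
By condition (a), for $e\in Z_{q_2}(K)$ we can write
\[
\lambda_e(\alpha)=\sum_jt_j\log_{q_2}\alpha^{u_j}
\]
with finitely many $t_j\in\Qb_{q_2}$ and integer-valued $u_j\in U$ which do not depend on $\alpha$. Hence $\lambda_e(V_T)$ is finite-dimensional over $\Q$, and so is $\Det_{q_2}(V_T)$.
By Lemma \ref{det} for $\Phi^{-1}$, $\Det_{q_2}(V'_T)$ is finite-dimensional too.

Choose $T$ so large that $V'_T$ contains elements whose images under $\lambda'^{(q_2)}$ form a basis of $\Qb_{q_2}^{d'}$, where $d'=d_{q_2}(L,F')$.
By Cramer's rule, the coordinates of any vector of $\lambda'^{(q_2)}(V'_T)$ in this basis lie in a fixed multiple of $\Det_{q_2}(V'_T)$. Consequently
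\begin{equation}\label{finite}
\dim_\Q\lambda_e(V'_T)<\infty\qquad\text{for all }e\in Z_{q_2}(L,F')=Z_{q_2}(L).
\end{equation}

{\it Step 3: $L=K$.}
Suppose that $m=[L:K]>1$. The field $L$ is not totally real, so Lemma \ref{relative} gives a nonzero $e\in Z_{q_2}(L)$ with zero sums over the fibers of $\Omega_L\to\Omega_K$.
Let $F''$ be the set of all primes of $L$ above the rational primes lying below $F'$. For $\beta\in L^{F''}$, put
\[
\beta^\circ=\beta^m/N_{L/K}(\beta)\in L^{F''}.
\]
Since $N_{L/K}(\beta^\circ)=1$, equation \eqref{norm} gives $\lambda_{c_i'}(\beta^\circ)=0$ for all $i$. So the class of $\beta^\circ$ lies in $V'_T$.
On the other hand, $\lambda_e$ vanishes on elements of $K$, so $\lambda_e(\beta^\circ)=m\lambda_e(\beta)$.
By Lemma \ref{values} (1), these numbers span an infinite-dimensional space. This contradicts \eqref{finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
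Put $n=[K:\Q]$. By Proposition \ref{exist} (1), there is an infinite sequence of test patterns with pairwise disjoint sets of rational primes, each of which prescribes the membership in $F$ of at most $n(n+2)$ primes of $K$.
Suppose that the first $j$ patterns involve only rational primes $\le N$. Then the proportion of sets which fit none of them is at most $(1-2^{-n(n+2)})^j$, and all other sets are rigid by Theorem \ref{main2}. This proves the first assertion.
Given a finite set $F_0$, take a pattern whose rational primes lie below no prime of $F_0$, and add to $F_0$ the primes it prescribes. The resulting set is rigid.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Proposition \ref{subq} and Theorem \ref{main1}, the ideal has a simple subquotient which is stably isomorphic to $S_{K,F}$ for a rigid $F$. Then so does $A_L$, and hence $L\cong K$.
\end{proof}

\begin{rmk}
Even arbitrarily large sets $F$ can fail to be rigid. There are non-isomorphic fields $K,L$ whose multiplicative groups are isomorphic as $\Q$-tori \cite{Pr}.
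If $F$ and $F'$ consist of all primes above the same finite set of rational primes, an isomorphism of the tori identifies the corners \eqref{corner} for $G=\theta(\O_F^*)$ and $G'=\theta(\O_{F'}^*)$.
\end{rmk}

\section{Totally real fields}\label{tr}
For totally real $K$, Leopoldt's conjecture at $p$ is the statement that $Z_p(K)$ consists of the constant functions, that is, $\dim Z_p(K)=1$.

\begin{proof}[Proof of Theorem \ref{real} (1)]
Since $d_p(\Q,\{p\})=1$, an isomorphism of the localized K-groups gives $d_p(K,F)=1$ by Proposition \ref{rankone}.

Conversely, suppose that $d_p(K,F)=1$, and put $n=[K:\Q]$. For $\Q$, take $G_0=1+p^2\Z_p$ and $\Gamma_0=G_0\cap\Q_+^*$ in \eqref{corner}.
The norm induces a homomorphism $\nu:\theta(\O_F^*)\to\Z_p^*$ with $\nu(\theta(a))=a^n$ for $a\in\Z_p^*$. As $p\nmid n$, it maps $G=\theta(G_0)$ isomorphically onto $G_0$.
The subgroup $G$ is open because $d_p(K,F)=1$, and $\Gamma=G\cap\theta(K^F)$ satisfies $\Gamma_0^n\subset\nu(\Gamma)\subset\Gamma_0$.
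Hence $\nu$ identifies the groups $\Gamma_m\otimes\Z_{(p)}$ for $K$ and for $\Q$, and Proposition \ref{Kgroup} gives the isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real} (2)]
We use the Gassmann triple of the Fano plane (cf.~\cite{Pe}).
Let $E$ be the Galois closure of a totally real field of degree $7$ with squarefree discriminant, for example the field of discriminant $89\cdot599\cdot743$ in \cite{LMFDB}.
The nontrivial inertia groups of $E/\Q$ are generated by transpositions, so its Galois group is $S_7$.
Let $k$ be the fixed field of $GL_3(\mathbb{F}_2)\subset A_7$. Then $E/k$ is unramified, so all its decomposition groups are cyclic.
Let $K$ and $L$ be the fixed fields of the stabilizers in $GL_3(\mathbb{F}_2)$ of a point and of a line.
The first subgroup fixes one of the seven points and the second does not. So they are not conjugate in $S_7$, and $K\not\cong L$.

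A cyclic subgroup has the same orbit lengths on points and on lines. Hence we can fix isomorphisms $K\otimes_kk_v\cong L\otimes_kk_v$ for all places $v$ of $k$. They give bijections $F\mapsto F'$ of sets of primes and $\m\mapsto\m'$ of ideals.
Let $K^{(\m)}$ be the group of totally positive elements congruent to $1$ modulo $\m$. We claim that
\begin{equation}\label{norms}
N_{K/k}(K^{(\m)})=N_{L/k}(L^{(\m')}).
\end{equation}
Let $\alpha\in K^{(\m)}$, with conjugates $\alpha_P$ over $k$ indexed by the points, and let $l$ be the line defining $L$. Put
\[
\beta_0=\prod_{P\notin l}\alpha_P\prod_{P\in l}\alpha_P^{-1}\in L^*.
\]
Each point lies on three lines and off four, so $N_{L/k}\beta_0=N_{K/k}\alpha$.
Let $\beta_v\in L\otimes_kk_v$ correspond to $\alpha$. Then $\beta_v/\beta_0$ has norm one.
A torus which splits over a Galois extension with cyclic decomposition groups satisfies weak approximation \cite[Corollaire 3.5]{S}.
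So there is $\xi\in L^*$ of norm one which is close to $\beta_v/\beta_0$ at the infinite places and at the places below $\m$. Then $\beta_0\xi\in L^{(\m')}$ has the same norm as $\alpha$.
Exchanging points and lines gives the other inclusion in \eqref{norms}.

Now assume Leopoldt's conjecture for $K$ and $L$, and fix $F$. Let $\Pi$ be the set of rational primes $p$ such that $F$ contains all primes above $p$. It is the same for $F'$.
Then $d_p(K,F)$ is $1$ for $p\in\Pi$ and $0$ otherwise. So the norm map $\nu:\theta(\O_F^*)\to\prod_{p\in\Pi}\Z_p^*$, which has open image, has finite kernel.
Let $\m$ be a sufficiently high power of $\prod_{\p\in F}\p$, and let $G$ be the image under $\theta$ of the elements of $\O_F^*$ congruent to $1$ modulo $\m$. Then $\nu$ is injective on $G$, and $G\cap\theta(K^F)=\theta(K^{(\m)})$.
By \eqref{corner}, $S_{K,F}$ is stably isomorphic to $C(\overline H)\rtimes H$, where $H$ is the image of $N_{K/\Q}(K^{(\m)})$ in $\prod_{p\in\Pi}\Z_p^*$.
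The same argument applies to $(L,F')$, and by \eqref{norms} it yields the same group $H$. Proposition \ref{subq} completes the proof.
\end{proof}

Our proof needs primes at which $G_{K,F}$ has $\Z_p$-rank exactly one. In higher rank the K-group encodes determinants of logarithms, whose linear relations are not understood.
It would be interesting to classify the simple subquotients for all $F$, assuming the algebraic independence of $p$-adic logarithms.

\end{document}
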